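\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\haus}{\mathscr{H}^{N-1}}
\newcommand{\SL}{\mathrm{SL}(N)}
\newcommand{\SO}{\mathrm{SO}(N)}
\newcommand{\imt}{\mathrm{im}_{\mathrm{T}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
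\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[A direct construction of quasi-static cavity growth]{A direct construction of quasi-static cavity growth\\ in incompressible elastomers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bresciani and Lazzaroni (2026) on the existence of irreversible quasi-static evolutions of cavities in incompressible elastomers. The set of flaw points is kept fixed as long as it is stable. When stability is lost, a limit of minimizers supplies a strictly larger stable set with the same energy: flaw points cannot collide in the limit, as this would make the minimal energy discontinuous. Finitely many such steps reach the final time, and the power balance follows from an envelope argument. The proof needs no cavity transfer, no prescribed Jacobian equation, no time discretization, and no abstract theory of rate-independent systems.
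\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Under sufficient tension, voids appear inside rubber \cite{GL}. The material around them keeps its volume, and the damage persists after unloading. An evolutionary model of cavitation should therefore combine incompressibility with irreversibility. In the existing analysis these two constraints interfere: irreversibility is handled by moving the cavitation points of competitors, and incompressibility makes it hard to move them. We show that they need not be moved.

\subsection{State of the art}
The variational study of cavitation goes back to the radial solutions of Ball \cite{Ball82}. M\"uller and Spector \cite{MS} removed the symmetry by means of a surface energy and of the invertibility condition (INV), which Conti and De Lellis \cite{CDL} extended to the critical Sobolev exponent. Henao and Mora-Corral \cite{HM10,HM12} then developed a static existence theory for energies that charge the perimeter of the cavities.

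Mora-Corral \cite{MC} added a nucleation cost and constructed quasi-static evolutions for compressible materials by time discretization. In that scheme the flaw points depend on the time step, and stability passes to the limit through a \emph{cavity transfer}, which relocates the cavitation points of a competitor. Bresciani and Friedrich \cite{BF} followed this route for a planar model that also includes cracks.

The incompressible case, with bi-Lipschitz boundary data, was recently settled by Bresciani and Lazzaroni \cite{BL}. They build a volume-preserving cavity transfer from a quantitative version of Moser's method \cite{Moser} for the prescribed Jacobian equation. Together with differentiability estimates that are uniform on sublevels of the energy, this allows them to apply the existence theorem for energetic solutions in \cite{MR}. We know of no other proof of their result.

\subsection{Present contribution}
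We reprove the main theorem of \cite{BL} by constructing the evolution directly in continuous time. For a finite set $A$, let $m_A(t)$ be the least energy at time $t$ among configurations whose flaw set contains $A$. This is a Lipschitz function of $t$. The proof rests on two observations.

First, \emph{flaw points of minimizers do not collide}. A collision would save a fixed nucleation cost in the limit, against the continuity of $m_A$. Hence, at the end of a maximal interval on which $A$ is stable, there is a stable configuration with the same energy and strictly more flaw points. We restart from it, and the energy bounds the number of restarts.

Second, \emph{between restarts, minimality implies the power balance}. The energy of the evolution is touched from above by the energy of a single configuration transported by the boundary datum. So the two derivatives agree, and no uniform differentiability is required. As a by-product, the continuity assumption (W7) of \cite{BL} on the Kirchhoff stress can be dropped.

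No result of \cite{BL}, \cite{MC} or \cite{MR} is used. Besides textbook material, we rely only on the static facts from \cite{CDL,HM10,HM12} stated in Section~\ref{sec:model}, which also underlie the earlier proofs. The new ingredient is the restart construction based on Lemma~\ref{lem:key}; the supporting techniques are known. Transport by composition with the boundary datum is due to Francfort and Mielke \cite{FM}, and the stress estimates come from \cite{Ball02,L}. Lemma~\ref{lem:comp} is a variant of \cite[Proposition~5.1]{MC}, proved by mollified Piola transforms as in \cite[Section~2.2]{BHMR}. Lemma~\ref{lem:compact} is the compactness property of \cite[Section~6]{MC}, with the cost of collisions recorded. The envelope argument is classical, see \cite[Theorem~1]{MiS}, and the final characterization of flaw points uses the same competitor as \cite[Section~3.5]{BL}.

\subsection{Structure of the paper}
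Section~\ref{sec:setting} presents the model and states Theorem~\ref{thm:main}. The proof occupies Section~\ref{sec:proof}.

\subsection{Notation and conventions}
The dimension is $N\geq2$. Matrices carry the Frobenius product $F:G$ and norm $|F|$. We write $\#A$ for the cardinality of $A$ and $\Lip(u)$ for the Lipschitz constant of $u$. For perimeters, reduced boundaries $\partial^*E$, and the tangential operators $D^\Sigma$ and $\dv^\Sigma$, see \cite{AFP}. Elements of the Bochner--Sobolev space $W^{1,\infty}(0,T;X)$ are taken continuous; they are Lipschitz and almost everywhere differentiable in the norm of $X$. Constants $C$ depend only on the data, and never on a configuration.

\section{Setting and main result}\label{sec:setting}

\subsection{Variational modeling of cavitation}\label{sec:model}
Let $\Omega\subset\RN$ be a bounded Lipschitz domain, and let $\Xi\supset\Omega$ be the closure of another one. Let $y\in W^{1,N-1}(\Omega;\Xi)$ satisfy $\det Dy=1$ almost everywhere.

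\begin{definition}[Degree and topological image]
Let $B\subset\subset\Omega$ be a ball with outer normal $\nu$, such that $y|_{\partial B}\in W^{1,N-1}(\partial B;\RN)$. The degree $\deg(y,B,\cdot)\in\mathrm{BV}(\RN;\mathbb{Z})$ is determined by
\begin{equation}\label{eq:deg}
\int_{\RN}\deg(y,B,\xi)\dv\psi(\xi)\,\dd\xi=\int_{\partial B}\psi(y)\cdot(\cof D^{\partial B}y)\nu\,\dd\haus\quad\text{for all }\psi\in C^1(\RN;\RN).
\end{equation}
The topological image $\imt(y,B)$ consists of the points at which $\{\deg(y,B,\cdot)\neq0\}$ has density one.
\end{definition}

\begin{definition}[Invertibility and cavities]
A radius $r\in(0,\dist(a,\partial\Omega))$ is good at $a\in\Omega$ if, for $B=B(a,r)$, we have $y|_{\partial B}\in W^{1,N-1}(\partial B;\Xi)$, $y\in\imt(y,B)$ a.e.\ in $B$, and $y\notin\imt(y,B)$ a.e.\ in $\Omega\setminus B$. Condition {\rm(INV)} requires that almost all radii be good at every $a\in\Omega$. In this case we set
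\[
E(y,a)\coloneqq\bigcap_{r\text{ good at }a}\imt(y,B(a,r)),\qquad C_y\coloneqq\{a\in\Omega:\ \mathscr{L}^N(E(y,a))>0\}.
\]
\end{definition}

The sets in this intersection increase with $r$ \cite[Lemma~3.12(ii)]{CDL}. Thus $E(y,a)$ can be computed along any sequence of good radii tending to zero. It has finite measure, so $\per(E(y,a))>0$ exactly when $a\in C_y$. Moreover,
\begin{equation}\label{eq:bdry}
\partial E(y,a)\subset\Xi.
\end{equation}
Indeed, by \eqref{eq:deg} the degree is constant on each component of $\RN\setminus\Xi$, so such a component is either contained in $E(y,a)$ or disjoint from it.

\begin{definition}[Surface energy]
For an open set $U\subset\Omega$, we denote by $\mathcal{S}_U(y)$ the supremum of
\[
\mathcal{S}(y,\Psi)\coloneqq\int_U\big(D_x\Psi(x,y):\cof Dy+\dv_\xi\Psi(x,y)\det Dy\big)\,\dd x
\]
over all $\Psi\in C^\infty_{\rm c}(U\times\RN;\RN)$ with $|\Psi|\leq1$.
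\end{definition}

Let $\mathcal{Y}(U)$ be the class of maps $y\in W^{1,N-1}(U;\Xi)$ that satisfy $\det Dy=1$ a.e., condition (INV) in $U$, and $\mathcal{S}_U(y)<+\infty$. We abbreviate $\mathcal{Y}\coloneqq\mathcal{Y}(\Omega)$. Restriction to a ball $U\subset\Omega$ maps $\mathcal{Y}$ into $\mathcal{Y}(U)$ and leaves $E(y,a)$ unchanged for $a\in U$.

We need the incompressible case of the following static results. Part (i) is contained in \cite[Theorem~4.6]{HM12}. Part (ii) combines \cite[Theorems~1--3]{HM10}, for the determinant and the surface energy, with \cite[Proposition~8.4]{HM12}, for (INV).

\begin{theorem}[Henao and Mora-Corral]\label{thm:static}
Let $U$ be $\Omega$ or a ball contained in it.
\begin{enumerate}[\rm(i)]
\item If $y\in\mathcal{Y}(U)$, then $C_y$ is countable and $\mathcal{S}_U(y)=\sum_{a\in C_y}\per(E(y,a))$.
\item Let $y_n\in\mathcal{Y}(U)$ satisfy $\sup_n\mathcal{S}_U(y_n)<+\infty$, $y_n\rightharpoonup y$ in $W^{1,N-1}$, and $\cof Dy_n\rightharpoonup\cof Dy$ in $L^1$. Then $y\in\mathcal{Y}(U)$ and $\mathcal{S}_U(y)\leq\liminf_n\mathcal{S}_U(y_n)$.
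\end{enumerate}
\end{theorem}

\subsection{Main result}
Fix $T>0$ and a rectifiable set $\Gamma\subset\partial\Omega$ with $\haus(\Gamma)>0$. The boundary datum is a family of bijections $w_t\colon\Xi\to\Xi$, $t\in[0,T]$, such that
\begin{equation}\label{eq:w}
w,\,w^{-1}\in W^{1,\infty}(0,T;W^{1,\infty}(\Xi;\RN)),\qquad\det Dw_t=1\ \text{a.e.\ in }\Xi\ \text{for all }t.
\end{equation}
The admissible configurations at time $t$ are
\[
\mathcal{C}_t\coloneqq\big\{(y,A):\ y\in\mathcal{Y},\ \ y=w_t\text{ on }\Gamma,\ \ A\subset\overline\Omega\text{ finite},\ \ C_y\subset A\big\},
\]
and the elements of $A$ are called flaw points. The energy is $\F(y,A)\coloneqq\mathcal{G}(y)+\mathcal{H}(y)+\mathcal{I}(A)$, with
\[
\mathcal{G}(y)\coloneqq\int_\Omega W(Dy)\,\dd x,\qquad\mathcal{H}(y)\coloneqq\sum_{a\in C_y}\kappa(a)\per(E(y,a)),\qquad\mathcal{I}(A)\coloneqq\sum_{a\in A}\lambda(a).
\]
The weights $\kappa,\lambda\colon\overline\Omega\to[c_0,+\infty]$ are continuous, where $c_0>0$. On $W\colon\R^{N\times N}\to[0,+\infty]$ we assume the following, with $F$ ranging over $\SL$:
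\begin{enumerate}
\item[(W1)] $W$ is finite exactly on $\SL$;
\item[(W2)] $W(QF)=W(F)$ for all $Q\in\SO$;
\item[(W3)] $W(F)\geq c_W|F|^{N-1}+g_W(|\cof F|)$, where $c_W>0$, $g_W\geq0$ is Borel, and $g_W(s)/s\to+\infty$ as $s\to+\infty$;
\item[(W4)] $W(F)$ is a finite, nonnegative, convex function of the minors of $F$ of orders $1,\dots,N-1$;
\item[(W5)] $W|_{\SL}$ has a $C^1$ extension to a neighborhood of $\SL$, whose gradient is denoted by $DW$;
\item[(W6)] $|F^\top DW(F)|\leq\alpha(W(F)+\beta)$, where $\alpha>0$ and $\beta\geq0$.
\end{enumerate}
We call $(y,A)\in\mathcal{C}_t$ \emph{stable at time $t$} if $\F(y,A)\leq\F(y',A')$ for all $(y',A')\in\mathcal{C}_t$ with $A'\supset A$. With $v_t\coloneqq\dot w_t\circ w_t^{-1}$, the power is
\[
\mathcal{P}(t,y)\coloneqq\int_\Omega DW(Dy):D(v_t\circ y)\,\dd x+\sum_{a\in C_y}\kappa(a)\int_{\partial^*E(y,a)}\dv^{\partial^*E(y,a)}v_t\,\dd\haus.
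\]

\begin{theorem}[Existence of irreversible quasi-static evolutions \cite{BL}]\label{thm:main}
Let $(y^0,A^0)\in\mathcal{C}_0$ have finite energy and be stable at time $0$. Then there is a measurable map $t\mapsto(y_t,A_t)\in\mathcal{C}_t$ on $[0,T]$ with these properties:
\begin{enumerate}[\rm(i)]
\item \emph{Initial condition:} $(y_0,A_0)=(y^0,A^0)$;
\item \emph{Irreversibility:} $A_s\subset A_t$ whenever $s<t$;
\item \emph{Minimality:} $(y_t,A_t)$ is stable at time $t$ for every $t\in[0,T]$;
\item \emph{Power balance:} $t\mapsto\F(y_t,A_t)$ belongs to $W^{1,\infty}(0,T)$, and its derivative equals $\mathcal{P}(t,y_t)$ for almost every $t$.
\end{enumerate}
In addition, $A_t=A^0\cup\bigcup_{s\in[0,t]}C_{y_s}$ for every $t\in[0,T]$.
\end{theorem}

Measurability refers to the product of the weak topology of $W^{1,N-1}(\Omega;\RN)$ and the Hausdorff topology on flaw sets.

\begin{remark}[On the hypotheses]
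Finiteness of the initial energy is implicit in \cite{BL}, being forced by (i) and (iv). The constraint $\det Dw_t=1$ is printed there on $\Omega$, but it is used on $\Xi$ in \cite[Section~3.1]{BL}, and the theorem fails if it is imposed only on $\Omega$. To see this, let $\Omega$ and $\Xi$ be concentric balls of different radii, $\Gamma$ a hemisphere, $W(F)=|F|^{2N}$ on $\SL$, and $\kappa=\lambda=1$. Let $w_0$ be a volume-preserving diffeomorphism of $\Xi$, equal to $\id$ on $\Gamma$, such that $w_0(\overline\Omega)$ misses a point $x_0\in\partial\Omega$. Put $w_t=\Phi_t\circ w_0$, where $\Phi_t$ is the flow of a smooth field $v$ supported close to $x_0$ with $\int_\Omega\dv v\,\dd x\neq0$. Then $w_t=w_0$ in $\Omega$. Since $W$ is minimal exactly on $\SO$, minimality forces $y_t=\id$. The energy is thus piecewise constant, whereas $\mathcal{P}(t,\id)\neq0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

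Sections~\ref{sec:transport} and~\ref{sec:compact} establish the two properties of the model that we need. The construction in Sections~\ref{sec:value} and~\ref{sec:constr} uses only these and the bound $\lambda\geq c_0$.

\subsection{Transport by the boundary datum}\label{sec:transport}
Let $y\in\mathcal{Y}$. By the area formula and $\det Dy=1$, preimages of null sets under $y$ are null. Hence, if $f\colon\RN\to\RN$ is Lipschitz and $f_k$ are its mollifications, then
\begin{equation}\label{eq:chain}
Df_k(y)\to Df(y)\ \text{boundedly a.e.\ in }\Omega,\qquad\text{and so}\qquad D(f\circ y)=Df(y)Dy.
\end{equation}

\begin{lemma}[Outer compositions]\label{lem:comp}
Let $f=\id+u\colon\RN\to\RN$ satisfy $\Lip(u)\leq1/2$, $f(\Xi)\subset\Xi$, and $\det Df=1$ a.e.\ in $\Xi$. If $y\in\mathcal{Y}$, then $f\circ y\in\mathcal{Y}$ and $E(f\circ y,a)=f(E(y,a))$ for all $a\in\Omega$. In particular, $C_{f\circ y}=C_y$.
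\end{lemma}

\begin{proof}
The map $f$ is a bi-Lipschitz homeomorphism of $\RN$ with $\det Df>0$ a.e., and $\det D(f\circ y)=1$ by \eqref{eq:chain}. For $\psi\in C^\infty_{\rm c}(\RN;\RN)$, let $\psi_k\coloneqq(\cof Df_k)^\top(\psi\circ f_k)\in C^\infty_{\rm c}(\RN;\RN)$. Piola's identity and the multiplicativity of the cofactor give
\begin{equation}\label{eq:piola}
\dv\psi_k=(\det Df_k)\,(\dv\psi)\circ f_k,\qquad(\cof Dy)^\top\psi_k(y)=(\cof D(f_k\circ y))^\top\psi(f_k\circ y).
\end{equation}
Given a test field $\Psi$ with $|\Psi|\leq1$, apply this transformation to each $\Psi(x,\cdot)$. We obtain a test field $\Psi_k$ with $|\Psi_k|\leq C$ and $\mathcal{S}(f_k\circ y,\Psi)=\mathcal{S}(y,\Psi_k)\leq C\mathcal{S}_\Omega(y)$. Letting $k\to\infty$ with \eqref{eq:chain} gives $\mathcal{S}_\Omega(f\circ y)\leq C\mathcal{S}_\Omega(y)$.

Fix $a\in\Omega$. For almost every $r$, the maps $y$ and $f\circ y$ restrict to $W^{1,N-1}$ maps on the boundary of $B=B(a,r)$, their tangential gradients are the restrictions of the full gradients, and \eqref{eq:chain} holds $\haus$-a.e.\ on $\partial B$. Insert $\psi_k$ in \eqref{eq:deg}, use \eqref{eq:piola}, and let $k\to\infty$:
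\[
\int_{\RN}\deg(y,B,\xi)\,(\dv\psi)(f(\xi))\det Df(\xi)\,\dd\xi=\int_{\RN}\deg(f\circ y,B,\eta)\dv\psi(\eta)\,\dd\eta.
\]
After the substitution $\eta=f(\xi)$, this says that the integrable functions $\deg(y,B,f^{-1}(\cdot))$ and $\deg(f\circ y,B,\cdot)$ have the same distributional gradient. Hence they coincide. Bi-Lipschitz homeomorphisms preserve points of density one, so $\imt(f\circ y,B)=f(\imt(y,B))$. This yields (INV) for $f\circ y$. Intersecting along a sequence of such radii, good for both maps and tending to zero, gives the formula for the cavities.
\end{proof}

\begin{proposition}[Transport of configurations]\label{prop:transport}
There are $\delta,L>0$ with the following property. Let $t\in[0,T]$, let $(y,A)\in\mathcal{C}_t$ have finite energy, and set $z_s\coloneqq w_s\circ w_t^{-1}\circ y$ for $s\in[0,T]$ with $|s-t|\leq\delta$. Then $(z_s,A)\in\mathcal{C}_s$ and
\begin{equation}\label{eq:growth}
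\F(z_s,A)+1\leq\mathrm{e}^{L|s-t|}\big(\F(y,A)+1\big).
\end{equation}
If $w$ is differentiable at $t\in(0,T)$, then $s\mapsto\F(z_s,A)$ has derivative $\mathcal{P}(t,y)$ at $s=t$.
\end{proposition}

\begin{proof}
Write $f_s\coloneqq w_s\circ w_t^{-1}=\id+u_s$, where $u_s=(w_s-w_t)\circ w_t^{-1}$. By \eqref{eq:w} there is $\ell>0$, independent of $s$ and $t$, with $\Lip(u_s)\leq\ell|s-t|$. If $w$ is differentiable at $t$, then also
\begin{equation}\label{eq:quot}
\Lip\Big(\frac{u_s}{s-t}-v_t\Big)\to0\quad\text{as }s\to t,
\end{equation}
the Lipschitz constant being taken on $\Xi$. Choose $\delta\coloneqq1/(2\ell\sqrt N)$, so that $|Du_s|\leq1/2$. By Kirszbraun's theorem, $u_s$ extends to $\RN$ with the same Lipschitz constant. Lemma~\ref{lem:comp} and the identity $f_s\circ w_t=w_s$ then give $(z_s,A)\in\mathcal{C}_s$. Since $\mathcal{I}(A)$ does not depend on $s$, it remains to examine $\mathcal{G}$ and $\mathcal{H}$.

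\emph{Step 1: Elastic energy.} By (W2), the tensor $K(F)\coloneqq DW(F)F^\top$ is symmetric for $F\in\SL$. Therefore
\[
|K(F)|^2=\tr\big(K(F)^2\big)=\tr\big((F^\top DW(F))^2\big)\leq|F^\top DW(F)|^2.
\]
Let $G\in\SL$ satisfy $|G-I|\leq1/2$. Then $X\coloneqq\log G$ is trace-free and $|X|\leq2|G-I|\leq1$. By (W6), the function $h(\theta)\coloneqq W(\mathrm{e}^{\theta X}F)+\beta$ satisfies $|h'(\theta)|=|K(\mathrm{e}^{\theta X}F):X|\leq\alpha|X|h(\theta)$. Gronwall's inequality gives
\[
|W(GF)-W(F)|\leq2\alpha\mathrm{e}^{\alpha}|G-I|\,(W(F)+\beta).
\]
With $F=Dy$ and $G=I+Du_s(y)$, we obtain
\begin{equation}\label{eq:elastic}
|W(Dz_s)-W(Dy)|\leq C|s-t|\,(W(Dy)+\beta)\quad\text{a.e.\ in }\Omega.
\end{equation}

\emph{Step 2: Cavitation energy.} Let $E=E(y,a)$ with $a\in C_y$, and let $\Sigma=\partial^*E$. The perimeter of a measurable set is the $\haus$-measure of its essential boundary \cite[4.5.6 and 4.5.11]{Fed}, and $f_s$ maps the essential boundary of $E$ onto that of $f_s(E)$. Let $\tau_1,\dots,\tau_{N-1}$ be an orthonormal basis of the approximate tangent space to $\Sigma$. The area formula on rectifiable sets \cite[Theorem~2.91]{AFP} gives
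\[
\per(f_s(E))=\int_\Sigma\sqrt{\det\big[(\tau_i+\partial_{\tau_i}u_s)\cdot(\tau_j+\partial_{\tau_j}u_s)\big]_{i,j}}\;\dd\haus.
\]
The integrand equals $1+\sum_i\tau_i\cdot\partial_{\tau_i}u_s+O(\Lip(u_s)^2)$, and the sum is $\dv^\Sigma u_s$. By Lemma~\ref{lem:comp},
\begin{equation}\label{eq:per}
\bigg|\mathcal{H}(z_s)-\mathcal{H}(y)-\sum_{a\in C_y}\kappa(a)\int_{\partial^*E(y,a)}\dv^{\partial^*E(y,a)}u_s\,\dd\haus\bigg|\leq C|s-t|^2\,\mathcal{H}(y).
\end{equation}

\emph{Step 3: Conclusion.} By \eqref{eq:bdry}, $\dv^\Sigma u$ is well defined for every Lipschitz field $u$ on $\Xi$. It is linear in $u$ and bounded by $(N-1)\Lip(u)$. Hence \eqref{eq:elastic} and \eqref{eq:per} imply \eqref{eq:growth}. Suppose now that \eqref{eq:quot} holds. Dividing \eqref{eq:per} by $|s-t|$ shows that the derivative of $\mathcal{H}(z_s)$ at $s=t$ is the second term of $\mathcal{P}(t,y)$. Along any sequence $s\to t$, (W5) and \eqref{eq:chain} give
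\[
\frac{W(Dz_s)-W(Dy)}{s-t}\to DW(Dy):\big(Dv_t(y)Dy\big)=DW(Dy):D(v_t\circ y)\quad\text{a.e.\ in }\Omega.
\]
The convergence is dominated by \eqref{eq:elastic}, and integration produces the first term.
\end{proof}

\subsection{Compactness}\label{sec:compact}
The next lemma keeps track of the energy that is saved when flaw points collide.

\begin{lemma}[Lower semicontinuity with collisions]\label{lem:compact}
Let $t_n\to t$, and let $(y_n,A_n)\in\mathcal{C}_{t_n}$ have bounded energy. Along a subsequence, $\#A_n$ is a constant $M$, $y_n\rightharpoonup y$ in $W^{1,N-1}$, and $A_n\to A$ in the Hausdorff sense, where $(y,A)\in\mathcal{C}_t$, $\#A\leq M$, and
\begin{equation}\label{eq:lsc}
\F(y,A)+c_0(M-\#A)\leq\liminf_{n\to\infty}\F(y_n,A_n).
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda\geq c_0$, we may assume that $A_n$ consists of $M\geq0$ distinct points $a_{i,n}$, with $a_{i,n}\to a_i\in\overline\Omega$. Let $A$ be the set of these limits. Then
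\[
\lim_{n\to\infty}\mathcal{I}(A_n)=\sum_{i=1}^M\lambda(a_i)\geq\mathcal{I}(A)+c_0(M-\#A).
\]

By (W3) and the confinement in $\Xi$, the maps $y_n$ are bounded in $W^{1,N-1}$ and $\cof Dy_n$ is equi-integrable. For $N=2$, the latter means that $Dy_n$ is equi-integrable. In every dimension we may thus assume $y_n\rightharpoonup y$ in $W^{1,N-1}$. The minors of $Dy_n$ of order at most $N-1$ converge to those of $Dy$ as distributions \cite[Theorem~8.20]{Dac}. Being equi-integrable, they converge weakly in $L^1$. Since $c_0\mathcal{S}_\Omega(y_n)\leq\mathcal{H}(y_n)$, Theorem~\ref{thm:static} gives $y\in\mathcal{Y}$. Now (W4) yields $\mathcal{G}(y)\leq\liminf_n\mathcal{G}(y_n)$, and weak continuity of the trace yields $y=w_t$ on $\Gamma$.

Applying Theorem~\ref{thm:static} in a ball $U\subset\Omega$, we find
\begin{equation}\label{eq:local}
\sum_{a\in C_y\cap U}\per(E(y,a))\leq\liminf_{n\to\infty}\sum_{a\in C_{y_n}\cap U}\per(E(y_n,a)).
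\end{equation}
A small ball around a point of $\Omega\setminus A$ misses $A_n\supset C_{y_n}$ for large $n$. So \eqref{eq:local} gives $C_y\subset A$, and $(y,A)\in\mathcal{C}_t$. For small $r$ the balls $B(a,r)$, $a\in C_y$, are disjoint and contained in $\Omega$, and \eqref{eq:local} also gives
\[
\sum_{a\in C_y}\Big(\inf_{B(a,r)}\kappa\Big)\per(E(y,a))\leq\liminf_{n\to\infty}\mathcal{H}(y_n).
\]
As $r\to0$, the left-hand side tends to $\mathcal{H}(y)$. Adding the three estimates proves \eqref{eq:lsc}.
\end{proof}

\subsection{Minimal energies}\label{sec:value}
For a finite set $A\subset\overline\Omega$, define
\[
m_A(t)\coloneqq\inf\big\{\F(y,A'):\ (y,A')\in\mathcal{C}_t,\ A'\supset A\big\},
\]
and let $\M_A(t)$ be the set of minimizers. We only consider sets $A$ for which $m_A$ is finite at some time. Taking the infimum in \eqref{eq:growth} gives
\begin{equation}\label{eq:m}
m_A(s)+1\leq\mathrm{e}^{L|s-t|}\big(m_A(t)+1\big)
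\end{equation}
for $|s-t|\leq\delta$, and then, by subdivision, for all $s,t\in[0,T]$. Hence $m_A$ is finite and Lipschitz. By Lemma~\ref{lem:compact}, every $\M_A(t)$ is nonempty. Stability of $(y,A)$ at time $t$ means that $(y,A)\in\M_A(t)$. Since enlarging $A$ only removes competitors,
\begin{equation}\label{eq:restart}
(y,A')\in\M_A(t)\quad\Longrightarrow\quad(y,A')\in\M_{A'}(t)\ \text{ and }\ m_{A'}(t)=m_A(t).
\end{equation}
The following lemma takes the place of the cavity transfer.

\begin{lemma}[Flaw points of minimizers do not collide]\label{lem:key}
Let $t_n\to t$ and $(y_n,A_n)\in\M_A(t_n)$. Then there is $(y,A')\in\M_A(t)$ such that, along a subsequence, $y_n\rightharpoonup y$ in $W^{1,N-1}$ and $\#A_n=\#A'$.
\end{lemma}

\begin{proof}
The energies $m_A(t_n)$ are bounded, so Lemma~\ref{lem:compact} provides a subsequence with $\#A_n=M$ and a limit $(y,A')\in\mathcal{C}_t$ with $\#A'\leq M$. From $A_n\supset A$ we get $A'\supset A$. Therefore
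\[
m_A(t)\leq\F(y,A')\leq\F(y,A')+c_0(M-\#A')\leq\lim_{n\to\infty}m_A(t_n)=m_A(t),
\]
and equality holds throughout.
\end{proof}

Consider the stable deformations with flaw set $A$, and the times at which one exists:
\[
\mathcal{K}_A\coloneqq\{(t,y):\ (y,A)\in\M_A(t)\},\qquad J_A\coloneqq\{t:\ (t,y)\in\mathcal{K}_A\text{ for some }y\}.
\]
If $A_n=A$ in Lemma~\ref{lem:key}, then $A'=A$. By Rellich's theorem, $\mathcal{K}_A$ is thus compact in $[0,T]\times L^1(\Omega;\RN)$, and $J_A$ is closed.

By the selection theorem of \cite{KRN}, a compact subset of a product of Polish spaces contains the graph of a Borel map defined on its first projection. We fix such a map $\sigma_A\colon J_A\to L^1(\Omega;\RN)$ for $\mathcal{K}_A$. Lemma~\ref{lem:key} also shows that, on the second projection of $\mathcal{K}_A$, convergence in $L^1$ implies weak convergence in $W^{1,N-1}$. So $\sigma_A$ is Borel for the weak topology as well.

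\subsection{Construction of the evolution}\label{sec:constr}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We proceed in four steps.

\emph{Step 1: Nucleation times.} Set $t_0\coloneqq0$, which belongs to $J_{A^0}$ by assumption. Given $A^k$ and $t_k\in J_{A^k}$, let
\[
t_{k+1}\coloneqq\max\big\{t\in[t_k,T]:\ [t_k,t]\subset J_{A^k}\big\}.
\]
The maximum exists because $J_{A^k}$ is closed; it may equal $t_k$. If $t_{k+1}=T$, we stop. Otherwise there are times $s_n\notin J_{A^k}$ decreasing to $t_{k+1}$. Every element of $\M_{A^k}(s_n)$ has more than $\#A^k$ flaw points. By Lemma~\ref{lem:key}, some element of $\M_{A^k}(t_{k+1})$ has a flaw set $A^{k+1}\supsetneq A^k$. By \eqref{eq:restart},
\begin{equation}\label{eq:match}
t_{k+1}\in J_{A^{k+1}},\qquad m_{A^{k+1}}(t_{k+1})=m_{A^k}(t_{k+1}),
\end{equation}
so the recursion can continue. The constant $L$ does not depend on the flaw set. Hence \eqref{eq:m} and \eqref{eq:match} give, by induction,
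\[
c_0k+1\leq\mathcal{I}(A^k)+1\leq m_{A^k}(t_k)+1\leq\mathrm{e}^{Lt_k}\big(\F(y^0,A^0)+1\big).
\]
Thus the recursion reaches $T$ after finitely many steps.

\emph{Step 2: Definition of the evolution.} Set
\[
(y_0,A_0)\coloneqq(y^0,A^0),\qquad(y_t,A_t)\coloneqq(\sigma_{A^k}(t),A^k)\quad\text{for }t\in(t_k,t_{k+1}].
\]
This map is measurable and satisfies (i)--(iii). Let $e(t)\coloneqq\F(y_t,A_t)$. By \eqref{eq:match} and induction on $k$, we have $e=m_{A^k}$ on each closed interval $[t_k,t_{k+1}]$. Hence $e$ is Lipschitz on $[0,T]$.

\emph{Step 3: Power balance.} Almost every $t$ lies in some $(t_k,t_{k+1})$ and is a differentiability point of both $e$ and $w$. Fix such a $t$. For $s$ close to $t$, Proposition~\ref{prop:transport} gives
\[
e(s)=m_{A^k}(s)\leq\F(w_s\circ w_t^{-1}\circ y_t,A^k),
\]
with equality at $s=t$. Both sides are differentiable there, so their derivatives agree. That is, $e'(t)=\mathcal{P}(t,y_t)$, which proves (iv).

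\emph{Step 4: Characterization of flaw points.} The inclusion $A_t\supset A^0\cup\bigcup_{s\leq t}C_{y_s}$ follows from (ii). For the converse, fix $k$ with $t_k<t_{k+1}$ and put $A\coloneqq A_{t_k}\subset A^k$. Suppose that $s\in(t_k,t_{k+1}]$ and that there is a point $a\in A^k\setminus(A\cup C_{y_s})$. Then $(y_s,A^k\setminus\{a\})$ competes for $m_A(s)$, so
\[
e(s)-m_A(s)\geq\lambda(a)\geq c_0.
\]
But $e-m_A$ is continuous, and it vanishes at $t_k$ by (iii). Therefore $A^k\subset A_{t_k}\cup C_{y_s}$ for all $s>t_k$ close to $t_k$. It follows that $A_t\subset A_{t_k}\cup\bigcup_{s\in(t_k,t]}C_{y_s}$ for every $t\in(t_k,t_{k+1}]$. Induction on $k$ completes the proof.
\end{proof}

\end{document}
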